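# On the long-time genus of solutions of the NLS-Whitham equations with step initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time arrangement of the regions of different genus for the Whitham equations of the defocusing nonlinear Schrödinger equation, for arbitrary piecewise-constant amplitude and frequency. The line splits into linearly expanding sectors whose genus is given by a counting formula. With $N\ge2$ jumps this genus can be as large as $\lfloor N/2\rfloor+1$. If the Riemann invariants of the data are all distinct, the only other regions are layers that carry one additional phase. The width of each layer is asymptotic to an explicit constant times one of
$$t^{1/4},\qquad \ln t,\qquad 1,\qquad t^{-1/3}\ln t,\qquad t^{-1}\ln t .$$
These results extend, and in part correct, the decomposition theorem of Biondini and Kodama. Three positive frequency jumps can already produce genus-three regions of unbounded width, and the genus-two regions that were conjectured to close do not close. We also find the exact width of the plateau produced by a critical set of jumps.

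---

The modulation theory of the defocusing nonlinear Schrödinger (NLS) equation is well understood for a single initial jump [2,6], and has been justified in that case by Riemann-Hilbert analysis [7,8]. For several jumps the basic reference is the work of Biondini and Kodama [1], who considered constant amplitude and symmetric positive frequency jumps. Their Theorem 5.2 states that the genus can be arbitrarily large at finite times, but that only regions of genus 0, 1 and 2 expand as $t\to\infty$. They conjectured that the remaining regions shrink to zero width (Conjecture 4.6 and Remark 5.4), and they expected the same decomposition for jumps of both signs.

Related work points in the same direction. Grava and Tian [9] proved the extinction of two-phase regions for a class of smooth Korteweg-de Vries (KdV) data. Two-jump interactions were computed for NLS in [10] and for KdV in [11], where the two-phase region of merging shocks is described as closing. The single-phase KdV asymptotics of [12] concern the other order of limits, with the dispersion fixed. Sectors of high genus appear in [13], but for soliton gas data, which have high genus from the start.

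Our purpose is to solve the long-time problem for general step data. The main results are Theorems 4.1 and 5.1. They show that the bound 2 is correct for the *linearly* expanding regions produced by positive jumps, and that it fails both for sublinearly expanding regions and for jumps of both signs. Like the analytical results of [1], ours concern the Whitham equations. We make no claim about convergence of NLS solutions as the dispersion vanishes.

Section 1 fixes the setting, section 2 constructs the global solution, and section 3 treats one jump. Sections 4 and 5 describe the sectors and the layers. Section 6 applies the results to the data of [1]. The Appendix contains the uniqueness proof and the calculation of the widths.

## 1. The NLS-Whitham equations

**Step data.** Consider $i\epsilon q_t-\frac12\epsilon^2q_{xx}+|q|^2q=0$, and write $q=ae^{i\varphi/\epsilon}$, $u=\varphi_x$. Let $X_1<\dots<X_N$, $X_0=-\infty$ and $X_{N+1}=\infty$. On the step $I_j=(X_j,X_{j+1})$, of length $L_j$, the initial amplitude is $a_j>0$ and the initial frequency is $u_j$. The Riemann invariants and the spectral gap of this step are
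$$\alpha_j=u_j-2a_j,\qquad \beta_j=u_j+2a_j,\qquad G_j=(\alpha_j,\beta_j).$$
We call $\alpha_j,\beta_j$ the *initial edges*. An initial edge is *simple* if it belongs to only one step. Let $R$ be any number larger than all $|\alpha_j|,|\beta_j|$. Constants $C$ depend only on the data and on $R$.

**Weak solutions.** A *gap set* of genus $g$ is a set $\mathcal G=(r_1,r_2)\cup\dots\cup(r_{2g+1},r_{2g+2})$ with $r_1<\dots<r_{2g+2}$. The empty set (vacuum) has $g=-1$. The complementary intervals are the bands. For $z=\lambda+i\eta$ in the upper half-plane put $\mu=\prod_k(z-r_k)$ and
$$p'=P/\sqrt\mu=1+O(z^{-2}),\qquad \Omega'=Q/\sqrt\mu=z+O(z^{-2}).$$
The real polynomials $P,Q$ are fixed by requiring $p'$ and $\Omega'$ to have zero integral over every gap. Thus $P$ has exactly one zero in each gap and no others. We take the primitives $p,\Omega$ real on the bands. The NLS-Whitham equations are [3,4,5]
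$$\partial_tp'=\partial_x\Omega' . \tag{1.1}$$
Where the $r_k$ are smooth, they are equivalent to $\partial_tr_k=(Q/P)(r_k)\,\partial_xr_k$.

A *weak solution* is a measurable family of gap sets $\mathcal G(x,t)$, all contained in one bounded interval, such that for each $z$ equation (1.1) holds in distributions with initial value $\mathcal G=G_j$ on $I_j$. Its genus is $g(x,t)$. Degenerate gaps do not affect $p'$ and $\Omega'$, so the regularized solutions of [1,2] are weak solutions.

**Boundary values.** Let $\mathsf D=|d/d\lambda|$ and $\mathcal E(v,\tilde v)=\langle\mathsf Dv,\tilde v\rangle$. Let $\mathcal V\subset L^3$ be the space of $H^{1/2}(\mathbb R)$ functions supported in $[-R,R]$, with norm $\mathcal E(v,v)^{1/2}$. Recall that $\mathcal E(v,v_+)\ge\mathcal E(v_+,v_+)$. For real $a,b$, the trace $v=\operatorname{Im}(ap+b\Omega)$ satisfies
$$\mathsf Dv+\operatorname{Re}(ap'+b\Omega')=a+b\lambda . \tag{1.2}$$
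It is the unique $H^{1/2}$ function that vanishes off $\mathcal G$ and has $\mathsf Dv=a+b\lambda$ in $\mathcal G$.

**Lemma 1.1.** *Let $\mathcal G\subset(-R,R)$. Then $\operatorname{Im}p\ge\eta$, and $\operatorname{Im}p$ increases with $\mathcal G$. On the real axis $\operatorname{Re}p'\ge0$, and on $(-R,R)$*
$$|\operatorname{Im}\Omega|\le R\operatorname{Im}p,\qquad|\operatorname{Re}\Omega'|\le R\operatorname{Re}p'.$$

**Proof.** If $v\ge0$ off $\mathcal G$ and $\mathsf Dv\ge0$ in $\mathcal G$, testing with $v_-$ gives $v\ge0$. Apply this to $\operatorname{Im}p$, to the difference of two such functions, and to $\operatorname{Im}(Rp\pm\Omega)$. A nonnegative $v$ has $\mathsf Dv\le0$ on any interval where it vanishes, so (1.2) gives the remaining inequalities. ∎

## 2. The global solution and its thresholds

**Theorem 2.1.** *There is a weak solution, unique up to null sets. For $t>0$ there are continuous functions $\Lambda_1(x,t)<\dots<\Lambda_N(x,t)$, each a decreasing homeomorphism of $\mathbb R$ as a function of $x$, such that $\mathcal G(x,t)$ is the interior of the closure of the union of the pieces*
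$$\Pi_j=G_j\cap(\Lambda_j,\Lambda_{j+1}),\qquad j=0,\dots,N, \tag{2.1}$$
*where $\Lambda_0=-\infty$ and $\Lambda_{N+1}=\infty$. In particular $g\le N$.*

We call the $\Lambda_j$ *thresholds*. They come from a variational problem of the kind introduced by Lax and Levermore [14]. Versions of that problem for several wells are in [14,15,17,18], and the NLS version for one well is in [16]. The ordering of the thresholds rests on a count of nodal domains, a device familiar from planar obstacle problems [19].

**The variational problem.** Let $p_j=\sqrt{(z-\alpha_j)(z-\beta_j)}\sim z$. Define $S_0(y,z)$ by $S_0(0,z)=0$ and $\partial_yS_0=p_j$ on $I_j$. For real $\lambda$ put
$$w_0(y,\lambda)=\operatorname{Im}S_0(y,\lambda),\qquad m_0(y,\lambda)=\operatorname{Re}S_0'(y,\lambda).$$
Suppose $\lambda$ is not an initial edge. As $y$ crosses $I_j$, the function $w_0$ increases and $m_0$ is constant if $\lambda\in G_j$, and the reverse holds otherwise. So $y\mapsto(w_0,m_0)$ parametrizes a maximal monotone graph $\Gamma_\lambda$ bijectively.

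Given $(x,t)$, we seek a bounded $w\in\mathcal V$, a function $m\in L^1_{\rm loc}$ and a function $Y$ such that
$$\mathsf Dw+m=x+t\lambda,\qquad w=w_0(Y(\lambda),\lambda),\qquad m=m_0(Y(\lambda),\lambda)\quad\text{a.e.} \tag{2.2}$$
At $t=0$, (1.2) shows that $Y\equiv x$ is a solution.

**Lemma 2.2.** *For $t\ge0$, problem (2.2) has exactly one solution. It satisfies $|Y-x|\le Rt$ on $(-R,R)$ and $\|\mathsf Dw\|_{L^1}+\|\mathsf Dw\|_{L^{3/2}}\le C(1+|x|+t)$.*

**Proof.** For two solutions, test the difference of the equations with mollifications of $v=w-\tilde w$. In the limit, $\mathcal E(v,v)=-\int(m-\tilde m)v\le0$. This proves uniqueness.

Put $y_\pm=x\pm Rt$. For $|\lambda|<R$, keep the part $y_-\le y\le y_+$ of $\Gamma_\lambda$ and continue it by two rays on which $m$ is constant. The result is the subdifferential of a convex function $\Psi_\lambda$ with $\Psi_\lambda(0)=0$, whose Lipschitz constant lies in $L^{3/2}(d\lambda)$. The convex functional
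$$\tfrac12\mathcal E(w,w)+\int_{-R}^R\big[\Psi_\lambda(w)-(x+t\lambda)w\big]d\lambda$$
is continuous and coercive on $\mathcal V$. Its minimizer satisfies $\mathsf Dw+m=x+t\lambda$ on $(-R,R)$, with $m\in\partial\Psi_\lambda(w)$.

For $v=w-w_0(y_+,\cdot)$ we have $\mathsf Dv=x+t\lambda-y_+\le0$ on $\{v>0\}$. Testing with $v_+$ gives $v\le0$. Likewise $w\ge w_0(y_-,\cdot)$. Hence $(w,m)$ lies on the retained part of $\Gamma_\lambda$.

In particular $w$ vanishes outside the convex hull of the $G_j$. There $\Gamma_\lambda=\{0\}\times\mathbb R$, and we can define $m$ by the equation. The norm bounds follow from the bound on $Y$ and the $\lambda^{-2}$ decay of $\mathsf Dw$. ∎

Define
$$S(z)=xz+\tfrac12tz^2+\frac1\pi\int\frac{w(s)}{s-z}\,ds,\qquad F_y=S-S_0(y,\cdot).$$
By M. Riesz's theorem, $S'-x-tz$ lies in the Hardy space $\mathcal H^{3/2}$. So $S$ is continuous up to the real axis, where $\operatorname{Im}S=w$ and $\operatorname{Re}S'=m$.

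**Lemma 2.3.** *For $t>0$, $Y$ is an increasing homeomorphism of $\mathbb R$. At the point $\Lambda=Y^{-1}(y)$,*
$$\operatorname{Im}F_y(\Lambda+i\eta)=o(\eta)\ \ (\eta\downarrow0),\qquad \operatorname{Im}F_y'(\Lambda+i\eta)>0, \tag{2.3}$$
$$\int_{|s-\Lambda|<1}\frac{|\operatorname{Re}F_y'(s)|}{|s-\Lambda|}\,ds\le C(1+|x|+|y|+t). \tag{2.4}$$

**Proof.** Let $f=\operatorname{Im}F_y$, so that $f_\eta=\operatorname{Re}F_y'$. At almost every real $\lambda$, each of $f$ and $f_\eta$ is zero or has the sign of $Y(\lambda)-y$, and both vanish only if $Y(\lambda)=y$. Hence $ff_\eta\ge0$ on the axis. Also, when $Y(\lambda)\ne y$, $f(\lambda+i\eta)$ has the sign of $Y(\lambda)-y$ for small $\eta>0$.

The set $\{f\ne0\}$ has no bounded component $U$ in the upper half-plane. Indeed, Green's formula gives
$$\int_{U\cap\{\eta>\eta_0\}}|\nabla f|^2=-\int(\mathbf 1_Uff_\eta)(\lambda+i\eta_0)\,d\lambda,$$
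and the right side has nonpositive upper limit as $\eta_0\to0$. Next,
$$\frac{f(z)}\eta=x-y+t\lambda+\frac1\pi\int\frac{f(s)}{|z-s|^2}\,ds. \tag{2.5}$$
This expression increases with $\lambda$ along every large semicircle.

Suppose $f>0$ just above $\lambda_1$ and $f<0$ just above $\lambda_2>\lambda_1$. Join these points to a large semicircle by paths on which $f$ keeps its sign. The paths cannot cross, so the positive one arrives to the left of the negative one. This is a contradiction. Letting $y$ run through the rationals, we find that $Y$ is nondecreasing after a change on a null set.

Equation (2.2) gives $Y\to\pm\infty$ as $\lambda\to\pm\infty$. If $Y=y$ on an interval, then $F_y'$ vanishes there and hence identically, which is impossible for $t>0$. So there is a unique point $\Lambda=\Lambda(y)$ where $Y-y$ changes sign. On the real axis $(s-\Lambda)f(s)\ge0$ and $(s-\Lambda)f_\eta(s)\ge0$. In particular $f(\Lambda)=0$.

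Differentiating (2.5) in $\lambda$ gives $\operatorname{Im}F_y'(\Lambda+i\eta)\ge t\eta$. By the conjugate Poisson formula, this says that
$$\int\frac{(s-\Lambda)\,[f_\eta(s)-(x-y+ts)]}{(s-\Lambda)^2+\eta^2}\,ds\le0 .$$
Split the integral at $|s-\Lambda|=1$ and let $\eta\to0$. This bounds the left side of (2.4) by $2t+\|\mathsf Df\|_{L^1}$, which proves (2.4). By (2.4) and dominated convergence in the Poisson formula, $f_\eta(\Lambda+i\eta)\to0$. This proves (2.3).

Finally, $\operatorname{Im}(F_{y_1}-F_{y_2})\ge(y_2-y_1)\eta$ for $y_1<y_2$. So (2.3) excludes $\Lambda(y_1)=\Lambda(y_2)$, and $Y$ has no jumps. ∎

Set $\Lambda_j=Y^{-1}(X_j)$, and define $\mathcal G(x,t)$ by (2.1).

**Lemma 2.4.** *(a) The functions $Y$ and $Y^{-1}$ (locally uniformly) and $S'-x-tz$ (in $\mathcal H^{3/2}$) depend continuously on $x$, on $t>0$ and on $X_1\le\dots\le X_N$.*

*(b) For $t>0$, $\partial_xS'=p'$ and $\partial_tS'=\Omega'$, where $p,\Omega$ belong to $\mathcal G(x,t)$.*

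**Proof.** (a) Along a convergent sequence of parameters the functions $Y$ are monotone and locally bounded. By Helly's theorem a subsequence converges almost everywhere. Then $w$ converges boundedly and is bounded in $\mathcal V$. Also $m$ converges in $L^{3/2}_{\rm loc}$, because it is bounded in $L^{7/4}_{\rm loc}$. The limit solves (2.2), so it is the unique solution. The claims follow, since the limiting $Y$ is a homeomorphism.

(b) Let $\Delta$ denote increments in $(x,t)$. Since $\Delta w\,\Delta m\ge0$, we have $\mathcal E(\Delta w,\Delta w)\le\int(\Delta x+\lambda\Delta t)\Delta w$. So $w$ is a Lipschitz function of $(x,t)$ with values in $\mathcal V$, up to $t=0$.

Take a weak limit $v$ of difference quotients as the direction tends to $(a,b)$. Consider a compact interval that contains no threshold and no initial edge. By (a), $Y$ maps it into one fixed step for all nearby $(x,t)$. Hence $\Delta w=0$ on it if it lies in a band, and $\Delta m=0$ if it lies in a gap. So $v=0$ off $\mathcal G$, and $\mathsf Dv=a+b\lambda$ in $\mathcal G$ minus a finite set. Points have zero $H^{1/2}$ capacity, so $v=\operatorname{Im}(ap+b\Omega)$. ∎

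**Proof of Theorem 2.1.** Lemma 2.4(b) and the Lipschitz bound show that $\mathcal G$ is a weak solution. By Lemma 1.1, $w$ and $m$ are nondecreasing in $x$, and hence so is $Y$. Moreover $\operatorname{Im}[S(x_2)-S(x_1)]\ge(x_2-x_1)\eta$ for $x_1<x_2$. So (2.3) makes each $\Lambda_j$ strictly decreasing. It is onto because $|Y-x|\le Rt$ on $(-R,R)$ for every large $R$. Uniqueness is proved in Appendix A.1. ∎

Problem (2.2) has two symmetries that we will use. Multiplying $x$, $t$ and all $X_j$ by one positive factor multiplies $S$ and $Y$ by that factor and leaves the thresholds unchanged. The reflection $(x,u,\lambda)\mapsto(-x,-u,-\lambda)$ exchanges the roles of the $\alpha$'s and the $\beta$'s.

## 3. Single-jump initial conditions

Join the two outer states $0$ and $N$ by one jump at the origin. This classical problem [2,6] has a single threshold $\Lambda_*(x/t)$. It is a decreasing homeomorphism, and we denote its inverse by $\xi(\lambda)$. When the threshold equals $\lambda$, the gap set $\mathcal G_*(\lambda)$ is formed from $G_0\cap(-\infty,\lambda)$ and $G_N\cap(\lambda,\infty)$. Let $p_*,\Omega_*$ be its integrals. By scaling and Lemma 2.4(b), at $(x,t)=(\xi(\lambda),1)$ the function $S'$ equals
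$$F_*'=\xi(\lambda)p_*'+\Omega_*' .$$

Suppose $\lambda$ is not an edge of $G_0$ or $G_N$. Put $\nu_0=0$ if $\lambda\in G_0$ and $\nu_0=1$ otherwise, and define $\nu_N$ in the same way. Set
$$\nu=\nu_0+\nu_N,\qquad\sigma_*(z)=i\,(z-\lambda)^{\nu_0/2}(\lambda-z)^{\nu_N/2},$$
with principal branches.

**Lemma 3.1.** *We have $\xi(\lambda)=-(Q/P)(\lambda)$ if $\nu\ge1$, and $\xi(\lambda)=-\operatorname{Im}\Omega_*(\lambda)/\operatorname{Im}p_*(\lambda)$ if $\nu=0$. The quotients in*
$$c=\lim_{z\to\lambda}\frac{F_*'(z)}{\sigma_*(z)},\qquad\kappa=\lim_{z\to\lambda}\frac{p_*(z)-\operatorname{Re}p_*(\lambda)}{\sigma_*(z)} \tag{3.1}$$
*extend analytically to $z=\lambda$, and $c,\kappa>0$.*

**Proof.** The numerator $\xi P+Q$ of $F_*'$ has degree $g+2$ and has a zero in each of the $g+1$ gaps. If $\nu\ge1$, (2.3) forces a further zero at $\lambda$, which must be simple. If $\nu=0$, then $\operatorname{Im}F_*(\lambda)=0$. The gap containing $\lambda$ then has a zero on each side of $\lambda$, so there is none at $\lambda$.

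In all cases $c$ is real and nonzero, and it is positive by the second part of (2.3). The statement about $\kappa$ follows from the location of the zeros of $P$ and from $\operatorname{Im}p_*>0$. ∎

Thus $\xi$, $c$ and $\kappa$ are explicit in terms of integrals of genus at most one.

## 4. Long-time behavior: Sectors

Let $\lambda$ be different from all initial edges. Let $b(\lambda)$ be the number of maximal runs of consecutive indices $j\in\{0,\dots,N\}$ with $\lambda\in G_j$. In other words, $b(\lambda)$ counts the barriers that the initial datum presents at the spectral level $\lambda$. Define
$$\mathfrak g(\lambda)=b(\lambda)+\mathbf 1_{\{\lambda>\beta_0\}}+\mathbf 1_{\{\lambda<\alpha_N\}}-1 . \tag{4.1}$$

To each initial edge $\gamma$ we attach a *zone* $Z_\gamma(t)$ on the $x$-axis.

- If $\gamma$ is a simple edge of a step $1\le n\le N-1$, the zone is the interval $\{\Lambda_n\le\gamma\le\Lambda_{n+1}\}$.
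- If $\gamma$ is a simple edge of step $0$ or $N$, it is the point where $\Lambda_1=\gamma$ or $\Lambda_N=\gamma$, respectively.
- If $\gamma$ is not simple, it is the interval $\{\Lambda_1\le\gamma\le\Lambda_N\}$.

A simple edge of a step $1\le n\le N-1$ is called *active* if
$$\gamma=\beta_n\in G_{n+1}\setminus G_{n-1}\qquad\text{or}\qquad\gamma=\alpha_n\in G_{n-1}\setminus G_{n+1}.$$

**Theorem 4.1.** *For all sufficiently large $t$ the zones are disjoint, and $Z_\gamma(t)$ lies within $o(t)$ of $x=\xi(\gamma)t$. Moreover:*

*(a) Let $\gamma<\gamma'$ be consecutive initial edges. Throughout the sector between their zones, $g(x,t)=\mathfrak g(\lambda)$ with $\lambda\in(\gamma,\gamma')$. The two unbounded sectors have genus 0.*

*(b) If $\gamma$ is simple and not active, the genus in the interior of $Z_\gamma$ equals that of an adjacent sector.*

*(c) If $\gamma$ is active, the two adjacent sectors have equal genus, and the genus in the interior of $Z_\gamma$ is larger by one.*

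**Proof.** By scaling, the thresholds at $(\xi t,t)$ are those at $(\xi,1)$ for jumps placed at $X_j/t$. Lemma 2.4(a) therefore gives
$$\Lambda_j(\xi t,t)\to\Lambda_*(\xi)\quad\text{locally uniformly in }\xi . \tag{4.2}$$
Together with monotonicity in $x$, this locates the zones. It also shows that for large $t$, and every $x$, the interval $[\Lambda_1,\Lambda_N]$ contains at most one initial edge.

(a) Let $x$ lie in the sector. For each $j$, the finite members of the pair $\Lambda_j,\Lambda_{j+1}$ lie on the same side of $\alpha_j$ as $\lambda$ does, and likewise for $\beta_j$. So for $1\le j\le N-1$ the piece $\Pi_j$ is the whole nonempty interval $(\Lambda_j,\Lambda_{j+1})$ if $\lambda\in G_j$, and is empty otherwise.

The piece $\Pi_0$ is empty if $\lambda<\alpha_0$, and equals $(\alpha_0,\Lambda_1)$ if $\lambda\in G_0$. If $\lambda>\beta_0$ it is the separate gap $G_0$. The piece $\Pi_N$ behaves symmetrically. Pieces in the same run merge, and different runs are separated by bands of positive length. Counting gaps gives (4.1).

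(b), (c) By reflection take $\gamma=\beta_n$ with $1\le n\le N-1$. Inside the zone, all pieces other than $\Pi_n$ have the same form as in both adjacent sectors. The piece $\Pi_n$ equals $(\Lambda_n,\gamma)$ inside the zone. It is $(\Lambda_n,\Lambda_{n+1})$ in the sector with $\lambda<\gamma$, and empty in the sector with $\lambda>\gamma$.

If $\gamma\in G_{n-1}$, then $(\Lambda_n,\gamma)$ is attached to $\Pi_{n-1}$ only, and the count is that for $\lambda>\gamma$. If $\gamma\notin G_{n+1}$, the count is that for $\lambda<\gamma$. In the remaining case $(\Lambda_n,\gamma)$ is a gap of its own, whereas in neither sector does $\Pi_n$ add a gap. ∎

**Corollary 4.2.** *With $N\ge2$ jumps, the largest possible genus of a linearly expanding region is $\lfloor N/2\rfloor+1$. It is attained by data of constant amplitude.*

**Proof.** Each outer step contributes at most one to $\mathfrak g+1$, either through its indicator or through the run containing it. At most $\lfloor N/2\rfloor$ runs lie inside $\{1,\dots,N-1\}$. For equality take $a_j=1$, $u_0=-10$ and $u_N=10$. For $0<j<N$ take $u_j=0$ if $j$ is odd and $u_j=5$ if $j$ is even. Then evaluate (4.1) at $\lambda=0$. ∎

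**Remark 4.3.** The frequencies $(-10,0,5,0,10)$, with only one negative jump, give a sector of genus 3. So the decomposition of [1] does not extend to jumps of both signs. By (4.2) the additional gaps and bands become narrow as $t\to\infty$, as they do in the genus-2 sectors of [1]. This is why they are invisible in the self-similar limit.

## 5. Long-time behavior: Layers

We call the zone of an active edge a *layer*. If all initial edges are simple, Theorem 4.1 shows that the layers are the only regions of constant genus that do not expand linearly. It remains to find their widths.

By reflection it suffices to consider an active edge $\beta=\beta_n$. Put
$$\ell=L_n\sqrt{\beta_n-\alpha_n},\qquad B_-=\sum_{j<n}L_j\operatorname{Im}p_j(\beta),\qquad B_+=\sum_{j>n}L_j\operatorname{Im}p_j(\beta),$$
with $\infty\cdot0=0$. These are the tunnelling integrals at level $\beta$ on the two sides of step $n$. We always have $B_+>0$. Also $B_-=\infty$ exactly when $\beta\in G_0$, and $B_+=\infty$ exactly when $\beta\in G_N$. Let $c,\kappa$ be the constants (3.1) at $\lambda=\beta$.

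**Theorem 5.1.** *As $t\to\infty$, the width $W(t)$ of the layer behaves as follows.*

*(i) If $B_-=0$ and $B_+<\infty$, then*
$$W\sim\frac{(4-\ln3)\,\ell}{\pi\kappa}\Big(\frac{\pi c\,t}{8B_+}\Big)^{1/4}.$$

*(ii) If $B_-=0$ and $B_+=\infty$, then*
$$W\to\frac{(4-\ln3)\,\ell}{\pi\kappa}.$$

*(iii) If $B_->0$ and both $B_\pm$ are finite, then*
$$W\sim\frac{\pi\ell^2\ln t}{32\,\kappa\,(B_-+B_+)\sin^2\vartheta},$$
*where $\vartheta\in(0,\pi)$ solves $\vartheta-\sin\vartheta\cos\vartheta=\pi B_-/(B_-+B_+)$.*

*(iv) If $B_->0$ and exactly one of $B_\pm$ is finite, with value $B$, then*
$$W\sim\frac{\ell^2}{12\,c\kappa}\Big(\frac{2c}{3B}\Big)^{2/3}\frac{\ln t}{t^{1/3}}.$$

*(v) If $B_-=B_+=\infty$, then*
$$W\sim\frac{\ell^2}{4\,c\kappa}\,\frac{\ln t}{t}.$$

The proof is in Appendix A.2. All five cases occur for data of constant amplitude, because the choice of $u_j$ decides freely whether $\beta\in G_j$ for each $j\ne n$.

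**Remark 5.2.** In [1] the widths of such regions are argued to decrease because the characteristic speeds are ordered. That ordering compares speeds at one point. The two boundaries of a layer are at different points, where the Riemann invariants differ, and cases (i) and (iii) show that the boundaries can separate without bound.

## 6. Applications: Positive frequency jumps

Now let $a_j=q_0$ and $u_0<\dots<u_N$. This class contains the data of [1]. No symmetry is assumed.

**Corollary 6.1.** *Every sector has genus at most 2, and $g(x,t)\le3$ for all $x$ when $t$ is large. A simple edge $\beta_n$, $1\le n\le N-1$, is active exactly when $u_{n+1}-u_n<4q_0$. In that case:*

*(a) if $u_N-u_n>4q_0$, its layer has genus 3 and width asymptotic to a positive multiple of $t^{1/4}$;*

*(b) if $u_N-u_n<4q_0$, its layer has genus 2 and its width tends to a positive limit.*

*The reflected statements hold for the $\alpha_n$.*

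**Proof.** For every $\lambda$, the indices with $\lambda\in G_j$ form at most one run, so $\mathfrak g\le2$. For large $t$ the interval $[\Lambda_1,\Lambda_N]$ contains at most one initial edge, and $\mathcal G\cap(\Lambda_1,\Lambda_N)$ has at most one component on each side of it. With $\Pi_0$ and $\Pi_N$ this makes at most four gaps.

Since $\beta_n$ exceeds all earlier $\beta_j$, we have $B_-=0$, and $\beta_n$ is active exactly when $\beta_n>\alpha_{n+1}$. Finally $B_+<\infty$ exactly when $\beta_n<\alpha_N$. Apply Theorems 4.1 and 5.1. ∎

**Three jumps.** For three equal jumps of size $\Delta u\in(2q_0,4q_0)$, all edges are simple and case (a) applies to $\beta_1$. With its mirror image, this gives two genus-3 regions that expand like $t^{1/4}$. So Theorem 5.2 of [1] holds only if "expanding" is read as "linearly expanding". The statement in its Remark 5.4 that these widths decrease is incorrect.

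**Two jumps.** Take two equal jumps of size $\Delta u\in(0,4q_0)$, a distance $\Delta X$ apart. The layers of $\beta_1$ and $\alpha_1$ are the outer genus-2 regions of Conjecture 4.6 in [1]. That conjecture is false. By Theorem 5.1(ii) and Appendix A.3, each of the two widths tends to
$$W_\infty=\frac{4-\ln3}{\pi}\;\frac{\sqrt2\,k\,K(k)}{2E(k)-K(k)}\;\Delta X,\qquad k^2=\frac{2q_0}{4q_0+\Delta u}, \tag{6.1}$$
where $K$ and $E$ are the complete elliptic integrals.

**The critical plateau.** The pulse compression scheme of [1] uses jumps of total size $4q_0$. After a Galilean shift, $u_N=-u_0=2q_0$, so that $\beta_0=\alpha_N=0$ is a multiple edge.

**Proposition 6.2.** *Let $N\ge2$. For all large $t$, the zone of this edge is a genus-0 plateau of amplitude $2q_0$ between two genus-1 sectors. Its width is exactly*
$$\frac1{4q_0}\sum_{j=1}^{N-1}L_j\sqrt{4q_0^2-u_j^2}\,.$$

**Proof.** We have $0\in G_j$ for $1\le j\le N-1$. By (4.2) and (2.1), the gap set is therefore $(-4q_0,4q_0)$ wherever $\Lambda_1\le0\le\Lambda_N$. Formula (4.1) gives genus 1 on both sides. Across the zone, $w(0)$ increases from $w_0(X_1,0)$ to $w_0(X_N,0)$. By Lemma 2.4(b) it does so at the constant rate $\operatorname{Im}p(0)=4q_0$. ∎

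For equal jumps with equal spacing $\Delta X$, the width is
$$\frac{\Delta X}{N}\sum_{j=1}^{N-1}\sqrt{j(N-j)} .$$
The value $(N-1)\Delta X/2$ was inferred from simulations in [1]. It is exact for $N=2$ and too large for every $N\ge3$. The ratio of the true width to that value tends to $\pi/4$ as $N\to\infty$.

## Appendix

### A.1 Uniqueness of weak solutions

The argument is of the kind used for one-dimensional continuity equations [20]. Let $\tilde{\mathcal G}$ be any weak solution, and enlarge $R$ so that $\tilde{\mathcal G}\subset(-R,R)$. For real $\lambda$ and $t>0$ set
$$\tilde w=w_0(x,\lambda)+\int_0^t\operatorname{Im}\tilde\Omega\,dt',\qquad\tilde m=m_0(x,\lambda)+\int_0^t\operatorname{Re}\tilde\Omega'\,dt'.$$
For $t\le0$ set $\tilde w=w_0(x,\lambda)$ and $\tilde m=m_0(x,\lambda)$.

By Lemma 1.1 and (1.2), $\operatorname{Im}\tilde p$ and $\operatorname{Im}\tilde\Omega$ are bounded in $\mathcal V\cap L^\infty$, and $\operatorname{Re}\tilde p'$ and $\operatorname{Re}\tilde\Omega'$ are bounded in $L^1_{\rm loc}(d\lambda)$, uniformly in $(x,t)$. Also $\mathsf D\tilde w+\tilde m=x+t\lambda$ for $t>0$. Taking boundary values in the weak form of (1.1) gives $\tilde w_x=\operatorname{Im}\tilde p$ and $\tilde m_x=\operatorname{Re}\tilde p'$.

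Hence, for almost every $\lambda\in(-R,R)$, the function $\tilde w$ is Lipschitz and $\tilde m$ is in $W^{1,1}_{\rm loc}$ on the $(x,t)$-plane, with
$$|\tilde w_t|\le R\tilde w_x,\qquad|\tilde m_t|\le R\tilde m_x .$$
At almost every point one of the two gradients vanishes, since $\lambda$ lies either in a gap or in a band.

Fix such a $\lambda$ and a number $y$, and put
$$\chi_1=(\tilde w-w_0(y,\lambda))_+,\qquad\chi_2=\min\{(m_0(y,\lambda)-\tilde m)_+,1\}.$$
Since $d\chi_1\wedge d\chi_2=0$, the forms $\chi_2\,d\chi_1$ and $-\chi_1\,d\chi_2$ are closed. Each can be written $a\,dx+b\,dt$ with $|b|\le Ra$, and each vanishes for $t<0$. Integrating $a_t=b_x$ over backward cones of speed $R$ gives $a=b=0$. So $\chi_1\chi_2=0$.

The same argument with the signs reversed yields
$$(\tilde w-w_0(y,\lambda))(\tilde m-m_0(y,\lambda))\ge0$$
almost everywhere, for all rational $y$. By maximal monotonicity, $(\tilde w,\tilde m)\in\Gamma_\lambda$. Lemma 2.2 now gives $\tilde w=w$ for almost every $(x,t)$. Differentiating in $x$ gives $\operatorname{Im}\tilde p=\operatorname{Im}p$, so $\tilde{\mathcal G}=\mathcal G$ almost everywhere. ∎

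### A.2 Calculation of the layer widths

Write the layer as $[x_-,x_+]$, so that $\Lambda_n(x_-)=\beta=\Lambda_{n+1}(x_+)$. Throughout, $x$ is one of $x_\pm$ and $t\to\infty$. All thresholds tend to $\beta$. Put $\delta=\Lambda_{n+1}-\Lambda_n$.

Fix a small $r$ such that the closure of $J=(\beta-r,\beta+r)$ contains no other initial edge, and the quotients in (3.1) are analytic for $|z-\beta|\le r$. Let $(e,e')$ be the smallest interval containing $\mathcal G\cap J$. Replace $e$ by $-\infty$ if $B_-=\infty$, and $e'$ by $+\infty$ if $B_+=\infty$. The finite endpoints are thresholds different from $\beta$. Put
$$\sigma(z)=i\,(z-e)^{\nu_0/2}(e'-z)^{\nu_N/2},$$
omitting factors with exponent zero. Thus $\sigma=i|\sigma|$ on $(e,e')$, and $\sigma$ is real on the rest of $J$.

Let $F=F_{X_n}$ if $B_-=0$, and $F=F_{X_{n+1}}$ if $B_->0$. By (2.2),
$$\operatorname{Im}F(\beta)=\operatorname{Im}F(\Lambda_{n+1})=0,\qquad\operatorname{Im}F(\Lambda_j)\to w_0(X_j,\beta)-w_0(X_n,\beta). \tag{A.1}$$
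We also write $\phi=L_n\operatorname{Re}p_n'$. On $J$ this function vanishes for $s<\beta$, and $\phi(s)\sim\ell/(2\sqrt{s-\beta})$ as $s\downarrow\beta$.

**A Cauchy formula.** Put $\Phi=F'/\sigma$. On $(e,e')\cap J$ we have $|\operatorname{Re}F'|\le\sum_{j=1}^{N-1}L_j\operatorname{Re}p_j'$. On the rest of $J$, $\operatorname{Im}F$ is a signed sum of some of the functions $L_j\operatorname{Im}p_j$ with $1\le j\le N-1$. Hence
$$|\operatorname{Im}\Phi(s)|\le C\,|s-\beta|^{-1/2}|\sigma(s)|^{-1}\quad\text{on }J. \tag{A.2}$$
Near $e$ and $e'$ the function $\operatorname{Re}F'$ is bounded, so there $F'$ is locally in every Hardy class of finite exponent. Thus $\Phi$ is locally in a Hardy class of exponent greater than one.

Extend $\Phi$ by $\Phi(\bar z)=\overline{\Phi(z)}$. Cauchy's formula gives
$$\Phi(z)=A(z)+\frac1\pi\int_J\frac{\operatorname{Im}\Phi(s)}{s-z}\,ds,\qquad A(z)=\frac1{2\pi i}\oint_{|s-\beta|=r}\frac{\Phi(s)}{s-z}\,ds. \tag{A.3}$$
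By scaling and Lemma 2.4(a), $F'/t\to F_*'$ in $L^1$ of the upper half of the circle. Lemma 3.1 then gives
$$A(z)=ct\,(1+o(1))\quad\text{as }t\to\infty,\ z\to\beta. \tag{A.4}$$

**Positions of the thresholds.** We first show that the finite ones among $e,e'$ are at distance at least $C^{-1}t^{-3}$ from $\beta$. Since $\|F'\|_{L^{3/2}(J)}\le Ct$, we have $|\operatorname{Im}F(\lambda)|\le Ct|\lambda-\beta|^{1/3}$. By (A.1) this proves the claim for $e'$, and for $e$ when $B_->0$. When $B_-=0$ we have $|e-\beta|=\delta$, and (2.4) with $y=X_n$ gives
$$Ct\ge\int_{\Lambda_{n+1}}^{\beta+r}\frac{\phi(s)}{s-\Lambda_n}\,ds\ge C^{-1}\delta^{-1/2}.$$

Let $\mathcal K$ be the convex hull of the thresholds lying in $[e,e']$, and let $d=|\mathcal K|$. For $\nu=2$ we have $d=e'-e$ and
$$|\sigma|^{-1}\le\sqrt{2/d}\,\big(|s-e|^{-1/2}+|s-e'|^{-1/2}\big).$$
So (A.2) and the separation just proved bound $\operatorname{Im}\Phi$ in $L^{60/59}(J)$ by $Ct^{1/20}$ if $\nu=1$, and by $Cd^{-1/2}t^{1/20}$ if $\nu=2$. If $\nu=0$ it is bounded in $L^{3/2}$. On $\mathcal K$ we have $|\sigma|\le d^{\nu/2}$. The theorems of M. Riesz and Hölder now give, in every case,
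$$\int_{\mathcal K}|\sigma|\,|\Phi-A|\,d\lambda\le Cd^{1/3}t^{1/20}. \tag{A.5}$$

On $\mathcal K$, the derivative of $\operatorname{Im}F$ is $|\sigma|\operatorname{Re}\Phi$. Integrating over $\mathcal K$ and using (A.1), (A.4) and (A.5) gives $td^2\le Ct^{1/20}$. Therefore the right side of (A.5) tends to zero. For every threshold in $[e,e']$ we obtain
$$ct\int_{\Lambda_{n+1}}^{\Lambda_j}|\sigma|\,d\lambda\to w_0(X_j,\beta)-w_0(X_n,\beta). \tag{A.6}$$

Put $\rho=t^{-2/(2+\nu)}$. For $\nu=2$, (A.6) gives
$$\tfrac\pi8\,ct\,d^2\to B_-+B_+ . \tag{A.7}$$
Taking $j=n$ in (A.6) gives $\delta=o(\rho)$ whenever $\Lambda_n\in[e,e']$. This covers all cases except $B_-=0$, $x=x_-$.

**A comparison formula.** Let $\hat{\mathcal G}(e,e')$ be the gap set that agrees with $\mathcal G_*(\beta)$ outside $J$ and with $(e,e')$ inside $J$. Let $\hat p$ and $\hat\sigma$ belong to it.

After subtracting the constant value of $\operatorname{Re}\hat p$ on that gap, $\hat p/\hat\sigma$ is bounded and real on $J$, and hence analytic in the disc. As the finite endpoints tend to $\beta$, it converges on the circle to the second quotient in (3.1). This is because the zeros of the numerator of $\hat p'$ are confined to the gaps and the normalization passes to the limit. Consequently
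$$\operatorname{Im}\hat p(z)=\kappa\operatorname{Im}\hat\sigma(z)+o(|\hat\sigma(z)|)\quad\text{as }t\to\infty,\ z\to\beta. \tag{A.8}$$

Let $\hat G(z,s)$ be $1/\pi$ times the Green function of the plane slit along the bands of $\hat{\mathcal G}$. We use the two sets
$$\hat{\mathcal G}_{\rm in}=\hat{\mathcal G}(e(x_-),e'(x_+)),\qquad\hat{\mathcal G}_{\rm out}=\hat{\mathcal G}(e(x_+),e'(x_-)).$$
Put $v=\operatorname{Im}[S(x_+)-S(x_-)]\ge0$ and $\Delta m=m(x_+)-m(x_-)\ge0$. On the real axis $\mathsf Dv=W-\Delta m$. By Lemma 2.4(b) and the monotonicity of the thresholds, $v=0$ there outside $\hat{\mathcal G}_{\rm out}$. The maximum principle, applied to even extensions, gives
$$W\operatorname{Im}\hat p_{\rm in}(z)-\int\hat G_{\rm in}(z,s)\Delta m\,ds\ \le\ v(z)\ =\ W\operatorname{Im}\hat p_{\rm out}(z)-\int\hat G_{\rm out}(z,s)\Delta m\,ds. \tag{A.9}$$

By (2.2), $\Delta m(s)$ is the integral of $\partial_ym_0(y,s)$ between the two values of $Y(s)$. Write $\Delta m=\psi+\omega$, where $\psi\ge0$ is the contribution of step $n$ and $\omega\ge0$ is the rest. The function $\psi$ is supported in $[\beta,\Lambda_{n+1}(x_-)]$. On $\hat{\mathcal G}_{\rm in}$ we have $\omega\le C$, and $\omega$ is supported there in the intervals
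$$[\Lambda_j(x_+),\Lambda_{j+1}(x_-)], \tag{A.10}$$
where $j\ne n$, $\beta\notin G_j$, and $j$ lies between two indices whose gaps contain $\beta$.

**Cases (i) and (ii).** Here $B_-=0$. At $x_-$ we have $e=\beta+\delta$. The function $F$ is then real, and hence analytic, near $\beta=\Lambda_n$, so (2.3) gives $F'(\beta)=0$. At $x_+$ we have $e=\beta-\delta$ and $\operatorname{Im}F(e)=\operatorname{Im}F(\beta)=0$. The conditions at the two ends are therefore
$$\Phi(\beta)=0\quad\text{at }x_-,\qquad\int_e^\beta|\sigma|\,\Phi\,d\lambda=0\quad\text{at }x_+. \tag{A.11}$$
At both ends $\operatorname{Im}\Phi=0$ to the left of $\Lambda_{n+1}$, and $\operatorname{Im}\Phi=-(\phi+O(1))/|\sigma|$ on $(\Lambda_{n+1},e')\cap J$.

In case (i), the first condition in (A.11) and (A.2)–(A.4) give $t\le C/(\delta\sqrt d)$. So by (A.7), $\delta=o(d)$ at $x_-$ as well as at $x_+$. Set $D=(8B_+/\pi ct)^{1/4}\sim\sqrt d$ in case (i), and $D=1$ in case (ii). Then $\sigma(z)\sim iD\sqrt{z-e}$ for $z-\beta=O(\delta)$.

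Substitute $z=\beta+\delta\zeta$ in (A.3). In case (i), the range $s>e+d/2$ contributes $O(1/d)=o(1/\delta)$ to $D\Phi$. On the remaining range dominated convergence applies. We find
$$D\,\Phi(\beta+\delta\zeta)=ctD\,(1+o(1))-\frac{\ell}{2\pi\delta}\big(T_\pm(\zeta)+o(1)\big)\quad\text{at }x_\pm,$$
where
$$T_-(\zeta)=\int_1^\infty\frac{ds}{\sqrt{s(s-1)}\,(s-\zeta)},\qquad T_+(\zeta)=\int_0^\infty\frac{ds}{\sqrt{s(s+1)}\,(s-\zeta)}.$$
The convergence is locally uniform off the support of the integral, and at $x_+$ it is dominated on $-1<\zeta<0$.

Now $T_-(0)=2$, and $T_+(-a)=2\arccos\sqrt a/\sqrt{a(1-a)}$ for $0<a<1$. Hence $\int_{-1}^0\sqrt{1+\zeta}\,T_+\,d\zeta=4$. The conditions (A.11) become
$$\delta(x_-)\sim\delta_0,\qquad\delta(x_+)\sim3\delta_0,\qquad\delta_0=\frac{\ell}{\pi ctD}.$$
It follows that $\pi\ell^{-1}\sqrt{\delta_0}\,F'(\beta+\delta_0\zeta)$ converges at $x_\pm$ to
$$U_-=i\sqrt{\zeta-1}\,\big[1-\tfrac12T_-(\zeta)\big],\qquad U_+=i\sqrt{\zeta+3}\,\big[1-\tfrac16T_+(\zeta/3)\big].$$

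As $\zeta\to i\infty$, both $T_\pm$ equal $-\zeta^{-1}\ln(-4\zeta)+O(|\zeta|^{-2}\ln|\zeta|)$. Therefore
$$U_+-U_-=\frac{i\,(4-\ln3)}{2\sqrt\zeta}+O(|\zeta|^{-3/2}\ln|\zeta|).$$
Integrate from $\zeta=-4$, where $v=0$. This gives
$$\frac{\pi\,v(\beta+\delta_0\zeta)}{\ell\sqrt{\delta_0}}\to V(\zeta),\qquad V(\zeta)=(4-\ln3)\operatorname{Re}\sqrt\zeta+O(1)\ \text{ as }\zeta\to i\infty.$$

Fix $\zeta$ on the positive imaginary axis and use (A.9) at $z=\beta+\delta_0\zeta$. On $\hat{\mathcal G}_{\rm in}$ we have $\psi=0$. Comparison with the Green function of the complement of $[\beta-r,e(x_-)]$ gives
$$\hat G_{\rm in}(z,s)\le C_\zeta\sqrt{\delta_0/(s-e(x_-))}\qquad\text{for }s\in J,\ s>e(x_-).$$
The intervals (A.10) shrink to $\beta$, so $\int\hat G_{\rm in}\,\omega\,ds=o(\sqrt{\delta_0})$. On the right of (A.9) we simply drop the integral. With $\Theta=\pi\kappa DW/\ell$, (A.8) then yields
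$$(\limsup\Theta)\operatorname{Re}\sqrt{\zeta-1}\le V(\zeta)\le(\liminf\Theta)\operatorname{Re}\sqrt{\zeta+3}.$$
Letting $\zeta\to i\infty$ gives $\Theta\to4-\ln3$. This proves (i) and (ii).

**Cases (iii), (iv) and (v).** Here $B_->0$, so $\beta\in(e,e')$ and $\delta=o(\rho)$ at both ends.

Apply (A.6) first to the finite endpoints $e,e'$ and then to the other thresholds in $[e,e']$. It shows that each $(\Lambda_j-\beta)/\rho$ has a limit. This limit is the same at $x_-$ and $x_+$, and it depends on $j$ only through $w_0(X_j,\beta)$. Hence the intervals (A.10) have length $o(\rho)$. In cases (iii), (iv) and (v) respectively, (A.6) also gives
$$|\sigma(\beta)|^2\sim\frac{2(B_-+B_+)\sin^2\vartheta}{\pi ct},\qquad\Big(\frac{3B}{2ct}\Big)^{2/3},\qquad1. \tag{A.12}$$
For the first of these, write $\beta-e=\frac d2(1-\cos\vartheta)$ and use $\int_e^\beta|\sigma|=\frac{d^2}8(\vartheta-\sin\vartheta\cos\vartheta)$.

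Put $M=ct|\sigma(\beta)|$, so that $M\asymp1/\rho$. Let $\rho_0$ be half the distance from $\beta$ to $\{e,e'\}\cup\partial J$. Then $\rho_0\asymp\rho$ if $\nu\ge1$, and $\rho_0\asymp1$ if $\nu=0$.

We now work at $x_-$, where $\Lambda_{n+1}=\beta+\delta$. For $|s-\beta|<\rho_0$ we have $\operatorname{Re}F'=-\psi+O(1)$, with $0\le\psi\le\phi$. Put $\hat\psi(s)=\sqrt\delta\,\psi(\beta+\delta s)$, and evaluate $\sigma\Phi$ at $z=\beta+\delta\zeta$ by (A.3). By (A.2), the range $|s-\beta|>\rho_0$ contributes $O(\rho_0^{-1/2})=o(M)$. The bounded part of $\operatorname{Re}F'$ contributes $O(\ln(1/\delta))$ in $L^{3/2}_{\rm loc}(d\zeta)$. So, in that space,
$$\sqrt\delta\,F'(\beta+\delta\zeta)=iM\sqrt\delta\,(1+o(1))+\frac i\pi\int_0^1\frac{\hat\psi(s)}{s-\zeta}\,ds+o(1). \tag{A.13}$$

The left side is real for $0<\zeta<1$, and $\hat\psi$ is bounded in $L^{3/2}$. Hence $M\sqrt\delta$ is bounded. Along a subsequence, $M\sqrt\delta\to\tau$ and $\hat\psi$ converges weakly to some $\psi_\infty$ with
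$$0\le\psi_\infty\le\frac\ell{2\sqrt s},\qquad\tau+\frac1\pi\,{\rm p.v.}\!\int_0^1\frac{\psi_\infty(s)}{s-\zeta}\,ds=0\quad(0<\zeta<1).$$
The $L^{3/2}$ solutions of this airfoil equation are $({\rm const}-\tau s)/\sqrt{s(1-s)}$ [21]. Boundedness at $s=1$ selects $\psi_\infty=\tau\sqrt{(1-s)/s}$. The upper bound near $s=0$ then gives $\tau\le\ell/2$.

The limit of (A.13) is $i\tau\sqrt{(\zeta-1)/\zeta}$. For $\lambda<\beta=\Lambda_n$ we have $\operatorname{Im}F+L_n\operatorname{Im}p_n=\operatorname{Im}F_{X_n}\le0$. In the limit this reads
$$\ell\sqrt a\le\tau\int_0^a\sqrt{(1+s)/s}\,ds\qquad(a>0).$$
Letting $a\to0$ gives $\tau\ge\ell/2$. Thus $\tau=\ell/2$ along every subsequence, and
$$\delta\sim\frac{\ell^2}{4M^2},\qquad\int\psi\,ds\sim\frac{\pi\ell^2}{8M}. \tag{A.14}$$
In particular $\ln(\rho_0/\delta)$ is asymptotic to $\frac12\ln t$, $\frac23\ln t$ and $2\ln t$ in the three cases.

Finally use (A.9) at $z=\beta$, where $v(\beta)=0$ by (A.1). Both slit domains contain a disc about $\beta$ of radius comparable to $\rho_0$. Both omit a segment whose length and distance from $\beta$ are comparable to $\rho_0$. So, for both,
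$$\hat G(\beta,s)=\frac1\pi\ln^+\frac{\rho_0}{|s-\beta|}+O(1).$$
By (A.14), $\int\hat G\psi\,ds\sim\ell^2\ln(\rho_0/\delta)/(8M)$, which is of order $\rho\ln t$. On $\hat{\mathcal G}_{\rm in}$, $\omega$ is bounded and supported on a set of measure $o(\rho)$, so $\int\hat G_{\rm in}\,\omega\,ds=o(\rho\ln t)$. On the right of (A.9) we drop $\omega$.

By (A.8), both values of $\operatorname{Im}\hat p(\beta)$ are asymptotic to $\kappa|\sigma(\beta)|$. The two sides of (A.9) therefore give
$$W\sim\frac{\ell^2\ln(\rho_0/\delta)}{8\,c\kappa\,t\,|\sigma(\beta)|^2}.$$
Inserting (A.12) proves (iii), (iv) and (v). ∎

### A.3 The constant for two jumps

Here $\mathcal G_*(\beta_1)=(r_1,r_2)\cup(r_3,r_4)$, with $r_3=\beta_1$, $r_2-r_1=4q_0$ and $r_3-r_2=r_4-r_3=\Delta u$. Direct differentiation gives
$$\frac d{dz}\,\frac{\sqrt\mu}{z-r_3}=\frac1{\sqrt\mu}\Big[P(z)-P(r_3)-\frac{\mu'(r_3)}{2(z-r_3)}\Big].$$
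Integrating over $(r_1,r_2)$ yields $P(r_3)=-\mu'(r_3)\,\partial_{r_3}\ln\mathcal I$, where
$$\mathcal I=\int_{r_1}^{r_2}\frac{d\lambda}{\sqrt{|\mu|}}=\frac{2K(k)}{\sqrt{(r_4-r_2)(r_3-r_1)}},\qquad k^2=\frac{(r_2-r_1)(r_4-r_3)}{(r_4-r_2)(r_3-r_1)}.$$
The standard formula for $dK/dk$ gives
$$-2\,\partial_{r_3}\ln\mathcal I=\frac{(r_4-r_2)E/K-(r_3-r_2)}{(r_4-r_3)(r_3-r_2)}.$$
Hence
$$\kappa=\frac{2|P(r_3)|}{\sqrt{|\mu'(r_3)|}}=\sqrt{4q_0+\Delta u}\,\Big(\frac{2E}K-1\Big).$$
With $\ell=2\sqrt{q_0}\,\Delta X$, Theorem 5.1(ii) gives (6.1).
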